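\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\wt}{\widetilde}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Quadratic bounds for the Thurston--Bennequin number]
{Quadratic bounds for the Thurston--Bennequin number from Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By lifting Legendrian surgeries to cyclic covers, we prove a quadratic
inequality for the Thurston--Bennequin and rotation numbers in terms of a
concordance invariant from equivariant Seiberg--Witten Floer theory. The
method improves Plamenevskaya's bound $tb+|r|\leq 2\tau-1$ throughout the
concordance class of every non-trivial negative knot. For knots concordant to
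the $(p,-q)$ torus knot, it gives the optimal bound when $tb\geq -pq$ or
$p=2$. We also find the optimal bound for knots with $\tau=-g$.
\end{abstract}

\maketitle

\section{Introduction}

For a Legendrian knot $K$ in $(S^3,\xi_{\rm std})$, Plamenevskaya \cite{Pl1}
proved that
\begin{equation}\label{tau}
tb(K)+|r(K)|\leq 2\tau(K)-1,
\end{equation}
where $\tau$ is the Ozsv\'ath--Szab\'o concordance invariant \cite{OS}. This
bound has been extended to links and to other contact manifolds
\cite{He2,Ca}. It also holds with $\tau$ replaced by half of Rasmussen's
invariant \cite{Pl2,Sh}, or by any slice-torus invariant \cite{Le}, including
those from instantons \cite{BS} and from monopoles on branched covers
\cite{IT2}. All of these invariants coincide with $\tau$ on knots concordant
to a negative knot, that is, to the mirror of a positive knot (see
\cite{FLL}). Twisted Whitehead doubles give further concordance bounds
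\cite{LN,LZ}, but these concern $tb$ alone.

As observed in \cite{Pl1}, the bound (\ref{tau}) is not sharp for the negative
torus knots $T_{p,-q}$. (Throughout, $2\leq p<q$ are coprime.) The largest
values of $tb$ and $tb+|r|$ for this knot are $-pq$ and $-pq+q-p$ \cite{EH}.
The Kauffman and HOMFLY polynomials detect these values, but they are not
concordance invariants.

In this paper we obtain a concordance bound which is not linear in $tb$ and
$r$. Let $m,a\geq 1$ be such that $am+1$ is an odd prime, and let
$r\equiv m+1 \pmod 2$. Using the Floer homology of the universal abelian cover
of $S^3_{-m-1/a}(K)$, we define a smooth concordance invariant
$H_{m,a}(K,r)\in\Q\cup\{+\infty\}$.

\begin{theorem}\label{main}
Let $K$ be a Legendrian knot in $(S^3,\xi_{\rm std})$ with $tb(K)=-m<0$. Then
$$
(tb(K)+1)^2-r(K)^2\geq H_{m,a}(K,r(K))
$$
for every $a\geq1$ such that $am+1$ is an odd prime.
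\end{theorem}

Such $a$ always exist by Dirichlet's theorem, and any Legendrian knot can be
stabilized until $tb<0$. Theorem \ref{main} can be stronger than (\ref{tau}),
and than all slice-torus bounds, by an arbitrarily large amount:

\begin{cor}\label{torus}
If a Legendrian knot $K$ is smoothly concordant to $T_{p,-q}$ and
$tb(K)\geq -pq$, then
$$
tb(K)+|r(K)|\leq 2\tau(K)-1-2(p-1)=-pq+q-p .
$$
This bound is attained by the torus knot itself.
\end{cor}

The same method gives a bound with no restriction on $tb(K)$.

\begin{theorem}\label{pair}
Let $K$ and $J$ be Legendrian knots such that $K\#J$ is smoothly slice. If
$tb(J)>0$, then
$$
tb(K)+|r(K)|+tb(J)+|r(J)|\leq -4.
$$
\end{theorem}

Here (\ref{tau}) would give $-2$. When $K$ is isotopic to the mirror of $J$,
Theorem \ref{pair} follows from the generalized Jones conjecture \cite{DP}; the
new point is that it survives concordance. A non-trivial positive knot has a
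Legendrian representative with $tb=2g-1=2\tau-1>0$ \cite{Ta}, so we get

\begin{cor}\label{neg}
If a Legendrian knot $K$ is smoothly concordant to a non-trivial negative
knot, then
$$
tb(K)+|r(K)|\leq 2\tau(K)-3 .
$$
More generally, this holds if $K$ is concordant to the mirror of a Legendrian
knot which has $tb>0$ and gives equality in {\rm(\ref{tau})}.
\end{cor}

Corollary \ref{neg} is optimal on the concordance class of $T_{2,-q}$.
Finally, when $\tau$ is as negative as the Seifert genus $g$ allows, we
determine exactly what should replace (\ref{tau}).

\begin{theorem}\label{genus}
If $K$ is a Legendrian knot with $\tau(K)=-g(K)<0$, then
$$
\bigl(2\tau(K)-1-tb(K)\bigr)^2-r(K)^2\geq -8\tau(K).
$$
More precisely, fix $g\geq 1$. The pairs $(tb,r)$ realized by Legendrian knots
with $g(K)=-\tau(K)=g$ are exactly the pairs
$(1-2g-\alpha-\beta,\ \alpha-\beta)$, where $\alpha,\beta$ are positive
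integers with
\begin{equation}\label{gcd}
2g\leq(\alpha-1)(\beta-1)+1-\gcd(\alpha,\beta).
\end{equation}
\end{theorem}

Equality holds for $T_{p,-q}$ with $tb=-pq$ and $|r|=q-p$.

Two questions are left open. We do not know whether the condition
$tb\geq-pq$ can be removed from Corollary \ref{torus} when $p\geq3$. We also
do not claim that Theorem \ref{main} implies (\ref{tau}) for every knot; in
general the two should be used together.

As in \cite{Pl1}, our starting point is that the trace of a Legendrian surgery
pairs non-trivially with the contact invariant. We then pass to a cover. The
lifted contact structure may be overtwisted, but its equivariant invariant is
non-trivial on the fixed points, and this bounds its $d_3$-invariant. The use
of fixed points to study covers is due to Lidman and Manolescu \cite{LM} and,
for contact structures, to Roso \cite{Ro}. We work with the contact invariant
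of Iida and Taniguchi \cite{IT1,IT2}, and the definition of $H$ is modelled on
that of their invariant $q_M$. Theorem \ref{genus} is proved separately, with
convex Seifert surfaces in the spirit of Kanda \cite{Ka}.

\section{The Invariant $H(K)$ and Covers of Surgeries}

In this section we recall the results we need from Seiberg--Witten theory and
define $H$. For a compact $\Spinc$ four-manifold $W$ whose boundary components
are rational homology spheres, put
$$
\theta(W)=\tfrac14\bigl(c_1^2-2\chi(W)-3\sigma(W)\bigr).
$$
Thus $d_3(\xi)=\theta(W)$ if $W$ is an almost complex filling of $\xi$, and
$d_3(\xi_{\rm std})=-\frac12$.

For a $\Spinc$ rational homology sphere $Y$, let $\SWF(Y)$ be Manolescu's
spectrum \cite{Ma}. It is a Conley index, formally desuspended by a rational
dimension. We forget its circle action and suppress $\Spinc$ structures from
the notation. Disjoint unions correspond to smash products, and
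$\SWF(\emptyset)=S^0$.

\begin{prop}\label{swf}
{\rm 1) \cite{Ma,KLS}} Let $W$ be a connected $\Spinc$ cobordism from $Y_0$ to
$Y_1$ with $b_1(W)=0$, whose boundary consists of $k$ rational homology
spheres. It induces a stable map
$$
\Phi_W:\Sigma^{\theta(W)+1-k/2}\SWF(Y_0)\to\SWF(Y_1).
$$
Gluing along a boundary component corresponds to composing these maps.

{\rm 2) \cite[Theorems 1.1, 1.2 and Corollary 1.3]{IT1}} A contact structure
$\xi$ on $Y$ gives a stable map
$$
\Psi(\xi):S^{-d_3(\xi)-1/2}\to\SWF(-Y).
$$
If $X$ is a Stein filling with $b_1(X)=0$, viewed as a cobordism from $-Y$ to
$\emptyset$ with its canonical $\Spinc$ structure, then
$\Phi_X\circ\Psi(\xi)$ has degree $\pm1$.

{\rm 3) \cite{Ma}} If $L$ is a lens space, then $\SWF(\pm L)$ is a sphere of
dimension $\pm d(L)$, and $d(S^3)=0$. If $L$ is the boundary of the disk
bundle over $S^2$ with Euler number $-n<0$, then in each $\Spinc$ structure
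$d(L)=\frac14(1-c^2/n)$ for some integer $c$ with $|c|\leq n$.
\end{prop}

From now on $n$ is an odd prime, $G=\Z/n$, and a tilde denotes a regular
$G$-cover. All structures on a cover are pulled back from the base. If $M$ is
compact and connected with $H_1(M;\Z)=\Z/n$, then its connected $G$-cover has
$b_1=0$. Indeed, otherwise $\pi_1(M)$ would map onto a finite $n$-group of
order at least $n^2$, and the abelianization of such a group has order at
least $n^2$.

\begin{prop}[cf.\ \cite{LM,Ro}]\label{cover}
Suppose that the manifolds in Proposition \ref{swf} are given connected
$G$-covers with $b_1=0$, and that the preimage of each component of
$\partial W$ is a connected rational homology sphere. Then the Conley index
defining $\SWF(\wt Y)$ is a $G$-space whose fixed set is a Conley index
defining $\SWF(Y)$. For a lens space it is a representation sphere. The maps
$\Phi_{\wt W}$ and $\Psi(\wt\xi)$ are stable $G$-maps, and they restrict to
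$\Phi_W$ and $\Psi(\xi)$ on the fixed sets.
\end{prop}

\begin{proof}
The statement about fixed sets of Conley indices is proved in \cite{LM}. For a
round metric the invariant set is just the non-degenerate reducible, so its
index is the sphere of the negative eigenspace.

The maps are built by finite-dimensional approximation. They are equivariant
once the approximating subspaces and index pairs are chosen $G$-invariant; see
\cite{BH} for $\Phi$ and \cite{IT2} for $\Psi$. Now the $G$-invariant forms
and spinors on a cover, or on its conical end, are exactly the pull-backs.
Pull-back commutes with the Seiberg--Witten map and with spectral projections.
It also preserves the Coulomb and double Coulomb conditions, since each
boundary component has connected preimage. So the fixed part of an
approximation upstairs is an approximation downstairs, with norms rescaled by
$\sqrt n$. Equivariant index pairs and duality maps restrict to index pairs
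and duality maps for the flow on the fixed part. Taking all radii and cut-offs
large enough for both problems, we obtain the claim.
\end{proof}

Let $\cX$ be a finite pointed $G$-complex, and take cohomology with $\Z/n$
coefficients. Let $u$ generate $H^2(BG)$. By the localization theorem, the
restriction map
$$
\wt H^*_G(\cX)\to H^*(BG)\otimes \wt H^*(\cX^G)
$$
becomes an isomorphism when $u$ is inverted. For a non-zero homogeneous class
$\varphi\in\wt H^*(\cX^G)$, let $h(\cX,\varphi)$ be the least degree of a
class restricting to $u^j\otimes\varphi$ for some $j\geq0$. Put
$h(\cX,0)=-\infty$.

The Euler class of a representation with no trivial summand is a unit times a
power of $u$. By the Thom isomorphism, suspension by a representation $V$
therefore adds $\dim V$ to $h$. So $h$ makes sense for formal desuspensions,
and
\begin{equation}\label{sphere}
h(S^V,\varphi)=\dim V\qquad\text{for }\varphi\neq0 .
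\end{equation}
Pulling back classes shows that for a stable $G$-map $f:\cX'\to\cX$,
\begin{equation}\label{mono}
h\bigl(\cX',(f^G)^*\varphi\bigr)\leq h(\cX,\varphi).
\end{equation}

Now let $K$ be a knot, and let $n=am+1$. Form $X(K)$ by attaching two-handles
to $B^4$ along $a$ parallel copies of $K$, with pairwise linking numbers $-m$
and framings $-m-1$. Sliding each copy over the previous one turns this link
into $K$ with framing $-m-1$, followed by a chain of $a-1$ unknots with
framing $-2$, the first of which is a meridian of $K$. Thus
$Y(K)=\partial X(K)$ is $S^3_{-n/a}(K)$, and $H_1(Y(K))=\Z/n$.

Give $X(K)$ the $\Spinc$ structure for which $c_1$ takes the value $r$ on each
of the $a$ capped-off Seifert surfaces. Let
$\varphi\in\wt H^*(\SWF(-Y(K)))$ be the pull-back of the generator under
$\Phi_{X(K)}$. Let $\sigma_n(K)=\sum_{j=1}^{n-1}\sigma_K(e^{2\pi ij/n})$ be
the sum of Tristram--Levine signatures, taken to be negative for positive
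torus knots. We define
$$
H_{m,a}(K,r)=\frac1a\Bigl(3\sigma_n(K)-4\,h\bigl(\SWF(-\wt Y(K)),\varphi\bigr)\Bigr).
$$
In particular $H=+\infty$ when $\varphi=0$. This case is the analogue of the
vanishing of the surgery map which is used in \cite{Pl1}.

\begin{prop}\label{conc}
$H_{m,a}(K,r)$ is independent of auxiliary choices, and depends on $K$ only
through its smooth concordance class.
\end{prop}

\begin{proof}
Let $K'$ be concordant to $K$, with any choices made for each. Extending the
cores of the handles by parallel copies of the concordance, we get
$X(K)=X(K')\cup W$, where $W$ is a homology cobordism. Then $H_1(W)=\Z/n$, so
$b_1(\wt W)=0$. Since $\chi(\wt W)=0$, we also have $b_2(\wt W)=0$, and so
$\theta(\wt W)=0$. Hence $\wt W$ induces a $G$-map
$\SWF(-\wt Y(K))\to\SWF(-\wt Y(K'))$ with no shift in dimension. By the gluing
law, its fixed part pulls the class $\varphi$ of $K'$ back to that of $K$. Now
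(\ref{mono}) gives an inequality between the two values of $h$, and by
symmetry they are equal. Finally, $\sigma_n$ is a concordance invariant
because $n$ is prime.
\end{proof}

\section{Lifted Contact Invariants and Legendrian Knots}

To prove Theorems \ref{main} and \ref{pair}, we need the behavior of $d_3$
under covers. Some number $k$ of copies of $\wt Y\to Y$ bound a cover
$\wt V\to V$, and the signature defect
$\rho(Y)=(\sigma(\wt V)-n\sigma(V))/k$ is independent of $V$. The following
formulas are standard (cf.\ \cite{Go}).

\begin{prop}\label{defect}
We have
$$
\theta(\wt W)=n\,\theta(W)-\tfrac34\rho(\partial W),\qquad
d_3(\wt\xi)=n\,d_3(\xi)-\tfrac34\rho(Y).
$$
Moreover, $\rho(Y(K))=\rho(Y(U))+\sigma_n(K)$, where $U$ is the unknot.
\end{prop}

\begin{proof}
The first formula holds because $c_1^2$ and $\chi$ are multiplicative. Since
$\Omega_3^{\Spinc}(BG)$ is finite, we can choose $V$ so that the $\Spinc$
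structure of $\xi$ extends over it. Then $k\,d_3(\xi)=\theta(V)-e$, where $e$
is the Euler number of the positive spinor bundle relative to the spinor
defining $\xi$. As $e$ is multiplicative, the second formula follows.

For the third, apply the surgery formula \cite[Lemma 3.1]{CG} to the $a$
parallel copies of $K$. It gives $\rho(Y(K))$ as the sum of the signatures of
this link at the non-trivial $n$-th roots of unity $\omega$, plus a term
depending only on the linking matrix. By the satellite formula \cite{Lit},
replacing $U$ by $K$ adds $\sigma_K(\omega^a)$ to the signature at $\omega$.
Since $a$ is prime to $n$, these terms add up to $\sigma_n(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=am+1$ and $r=r(K)$. Legendrian surgery on $a$ Legendrian push-offs of
$K$ makes $X(K)$ a Stein filling of a contact structure $\xi$ on $Y(K)$. Its
canonical $\Spinc$ structure is the one used to define $H_{m,a}(K,r)$
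\cite{Go}. The intersection form is negative definite, and $(1,\dots,1)$ is an
eigenvector with eigenvalue $-n$. So $c_1^2=-ar^2/n$, and
\begin{equation}\label{d3}
d_3(\xi)=\frac a4\Bigl(1-\frac{r^2}{n}\Bigr)-\frac12 .
\end{equation}

The plumbing $X(U)$ is the minimal resolution of a cyclic quotient
singularity. By adjunction, the canonical contact structure on its link $Y(U)$
has $d_3$ given by (\ref{d3}) with $r^2=(m-1)^2$. This structure lifts to
$\xi_{\rm std}$ on $S^3$. Applying Proposition \ref{defect} to it and to
$\xi$, and subtracting, we find
\begin{equation}\label{lift}
-d_3(\wt\xi)-\frac12=\frac34\sigma_n(K)-\frac a4\bigl((m-1)^2-r^2\bigr).
\end{equation}

By Proposition \ref{cover}, $\Psi(\wt\xi)$ is a $G$-map from a sphere of
dimension (\ref{lift}) to $\SWF(-\wt Y(K))$, with fixed part $\Psi(\xi)$. By
Proposition \ref{swf}, $\Psi(\xi)^*\varphi\neq0$. Therefore (\ref{sphere}) and
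(\ref{mono}) give
$$
\frac34\sigma_n(K)-\frac a4\bigl((m-1)^2-r^2\bigr)\leq
h\bigl(\SWF(-\wt Y(K)),\varphi\bigr),
$$
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
The sum in question is even, so suppose that it is at least $-2$. The
contactomorphism $(x,y,z)\mapsto(x,-y,-z)$ preserves $tb$ and the oriented
knot type, and negates $r$. So we may assume that $r(K),r(J)\geq0$. One kind
of stabilization preserves $tb+r$, and the other lowers it by $2$. Stabilizing
both knots, we can thus arrange that, for some odd prime $n$,
$$
tb(J)=1,\qquad tb(K)=1-n,\qquad r(K)+r(J)=n-4 .
$$

Let $X_1$ be the trace of Legendrian surgery on $K$, and $X_2$ the trace of
Legendrian surgery on $n+1$ Legendrian push-offs of $J$. After handle slides,
$X_2$ is given by $J$ with framing $0$ and a meridional chain of $n$ unknots
with framing $-2$. The contact boundaries $(Y_i,\xi_i)$ are
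$Y_1=S^3_{-n}(K)$ and $Y_2=S^3_{n/(n+1)}(J)$, and both have first homology
$\Z/n$. Let $A_1,A_2$ be the classes of the capped-off Seifert surfaces of $K$
and $J$. Let $E_1,\dots,E_n$ be the spheres of the chain; note that $c_1$
vanishes on them.

Consider the interior connected sum $X=X_1\#X_2$, which is the boundary
connected sum with a three-handle attached. Slide $J$ over $K$ and cap off the
resulting handle with a slice disk for $K\#J$. This gives a sphere
$S\subset X$ in the class $A_1+A_2$, with $S\cdot S=-n$ and
$\langle c_1,S\rangle=n-4$. A neighborhood $N$ of
$S\cup E_1\cup\dots\cup E_n$ is the linear plumbing with weights
$(-n,-2,\dots,-2)$. Since $n-\frac n{n+1}=\frac{n^2}{n+1}$, it is
diffeomorphic to the minimal resolution of the quotient of $\mathbb C^2$ by
$\Z/n^2$ acting with weights $(1,n+1)$. So $L=\partial N$ is a lens space. The
subgroup of order $n$ acts with weights $(1,1)$, and hence the $n$-fold cover
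$\wt L$ is the boundary of the disk bundle with Euler number $-n$.

Let $Z=X\setminus\operatorname{int}N$. Then $H_1(Z)$ is the cokernel of
$H_2(X)\to H_2(N,\partial N)$. It is generated by the meridians
$\mu_0,\mu_1,\dots,\mu_n$ of $S,E_1,\dots,E_n$. The classes $A_1$, $A_2$ and
$E_i$ give the relations
$$
n\mu_0=0,\qquad \mu_1=0,\qquad \mu_{i-1}-2\mu_i+\mu_{i+1}=0\quad(1\leq i\leq n),
$$
where $\mu_{n+1}=0$. Thus $\mu_i=(1-i)\mu_0$ and $H_1(Z)=\Z/n$. The generator
$\mu_0$ is represented by a curve in each of $Y_1$, $Y_2$ and $L$. So the
connected cover $\wt Z$ satisfies the hypotheses of Proposition \ref{cover}.

View $Z$ as a cobordism from $-Y_1\sqcup-Y_2$ to $-L$, and set
$$
f=\Phi_{\wt Z}\circ\bigl(\Psi(\wt\xi_1)\wedge\Psi(\wt\xi_2)\bigr).
$$
This is a stable $G$-map between representation spheres. By the gluing law,
applied along $L$ and along the connected sum sphere, $\Phi_N\circ f^G$ is the
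smash product of the maps $\Phi_{X_i}\circ\Psi(\xi_i)$. It therefore has
degree $\pm1$. It follows that $f^G$ is a map of degree $\pm1$ between spheres
of the same dimension. By (\ref{sphere}) and (\ref{mono}), the source of $f$
has dimension at most that of its target. In other words,
\begin{equation}\label{delta}
\Delta:=\theta(\wt Z)-\frac12-\sum_{i=1}^2\Bigl(d_3(\wt\xi_i)+\frac12\Bigr)
+d(\wt L)\leq0 .
\end{equation}

We now compute $\Delta$. Since $\chi(X)=\chi(X_1)+\chi(X_2)-2$, we have
$\theta(Z)=d_3(\xi_1)+d_3(\xi_2)+1-\theta(N)$. When we apply Proposition
\ref{defect}, the terms $\rho(Y_i)$ cancel, leaving
$$
\Delta=n\bigl(1-\theta(N)\bigr)+\frac34\rho(L)-\frac32+d(\wt L).
$$
Let $\theta_0$ be the value of $\theta(N)$ for the complex structure of the
resolution, whose first Chern class is $2-n$ on $S$ and $0$ on the $E_i$. The
diagonal entry of the inverse intersection matrix at $S$ is $-(n+1)/n^2$, so
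$$
\theta(N)-\theta_0=\frac{n+1}{4n^2}\bigl((n-2)^2-(n-4)^2\bigr)
=\frac{(n+1)(n-3)}{n^2}.
$$
The canonical contact structure on $L$ has $d_3=\theta_0$, and lifts to the
canonical contact structure on $\wt L$. By Proposition \ref{defect},
$$
n\theta_0-\frac34\rho(L)=\frac14\Bigl(1-\frac{(n-2)^2}{n}\Bigr)-\frac12 .
$$
Finally, $d(\wt L)=\frac14(1-c^2/n)$ with $|c|\leq n$. Altogether,
$$
\Delta=n-1-\frac{(n+1)(n-3)}{n}+\frac{(n-2)^2-c^2}{4n}
=\frac{n^2+16-c^2}{4n}>0,
$$
contradicting (\ref{delta}).
\end{proof}

\section{The Invariant $\tau(K)$ and Convex Seifert Surfaces}

In this section we prove Theorem \ref{genus} by applying (\ref{tau}) to curves
on a Seifert surface. For a simple closed curve $c$ on a surface $F$, let
$fr(c)$ be the framing induced by $F$.

We shall use an observation of Livingston \cite{Li}. Let $F'\subset F$ be
Seifert surfaces of knots. Then
\begin{equation}\label{sub}
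\tau(\partial F)=\pm g(F)\quad\text{implies}\quad\tau(\partial F')=\pm g(F'),
\end{equation}
because $|\tau(\partial F)-\tau(\partial F')|\leq g(F)-g(F')$ and
$|\tau(\partial F')|\leq g(F')$.

\begin{prop}\label{framing}
Let $F$ be a Seifert surface of a knot with $\tau(\partial F)=-g(F)$. If a
simple closed curve $c$ does not bound a disk in $F$, then
$fr(c)\geq2\tau(c)+1$.
\end{prop}

\begin{proof}
We prove the mirror statement: if $\tau(\partial F)=g(F)$, then
$fr(c)<2\tau(c)$. If $c$ separates $F$, then $fr(c)=0$, and $\tau(c)>0$ by
(\ref{sub}).

Otherwise, plumb a positive Hopf band to $F$ along an arc meeting $c$ once.
Then plumb a second positive Hopf band along a cocore of the first. The result
$F^+$ has connected boundary, and is a Murasugi sum of $F$ and the fiber
surface of the right-handed trefoil. Murasugi sums of minimal genus surfaces
have minimal genus, and they preserve the property $\tau=g$ \cite{CHS}. So
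$\tau(\partial F^+)=g(F^+)$. The union of the first Hopf band and a
neighborhood of $c$ is a genus one subsurface of $F^+$. Its boundary is the
positive $fr(c)$-twisted Whitehead double of $c$, which has $\tau=1$ by
(\ref{sub}). By Hedden's theorem \cite{He1}, this happens exactly when
$fr(c)<2\tau(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Let $F$ be a Seifert surface for $K$ of genus $g=-\tau(K)$. By (\ref{tau}),
$tb(K)=-m<0$, so $F$ can be made convex \cite{Ka,Ho}. Its dividing set
$\Gamma$ contains $m$ arcs, and $r(K)=\chi(F_+)-\chi(F_-)$. By tightness, no
closed component of $\Gamma$ bounds a disk.

A simple closed curve $c$ transverse to $\Gamma$ is non-isolating if every
component of $F\setminus(\Gamma\cup c)$ is adjacent to $\Gamma$. By the
Legendrian realization principle \cite{Ho}, such a curve can be made
Legendrian with $tb(c)=fr(c)-\frac12\#(c\cap\Gamma)$. If $c$ is also
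essential, then (\ref{tau}) and Proposition \ref{framing} give
\begin{equation}\label{length}
\tfrac12\#(c\cap\Gamma)\geq fr(c)-2\tau(c)+1\geq2 .
\end{equation}

It follows that every component $R$ of $F\setminus\Gamma$ is a disk. Indeed,
if $R$ has positive genus, let $c$ be a non-separating curve in $R$. If $R$ is
planar with several boundary circles, let $c$ be parallel to one of them. Each
boundary circle of $R$ meets $\Gamma$, so $c$ is non-isolating. It is
essential: in the second case, a disk bounded by $c$ would contain a closed
dividing curve. In both cases $c$ violates (\ref{length}).

Thus $F$ is a thickening of the bipartite ribbon graph $\Theta$ dual to
$\Gamma$. Let $\Theta$ have $\alpha$ positive and $\beta$ negative vertices.
It has $m$ edges, so
$$
\alpha+\beta-m=1-2g,\qquad \alpha-\beta=r(K).
$$
Cycles in $\Theta$ are essential and non-isolating, so by (\ref{length}) there
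are no multiple edges. Hence $\Theta$ is obtained from the complete bipartite
graph by deleting
$$
e=\alpha\beta-m=(\alpha-1)(\beta-1)-2g\geq0
$$
edges. Since $4(\alpha-1)(\beta-1)=(2\tau(K)-1-tb(K))^2-r(K)^2$, this proves
the first assertion.

Inequality (\ref{gcd}) says that $e\geq\gcd(\alpha,\beta)-1$. To prove it,
note that equality holds throughout (\ref{length}) for a cycle of length four,
so such a cycle has odd framing. Suppose that two vertices induce opposite
cyclic orders on three common neighbors. These five vertices then span a pair
of pants whose boundary curves $c_1,c_2,c_3$ all have odd framing. This is
impossible, as $fr(c_3)=fr(c_1)+fr(c_2)+2\,lk(c_1,c_2)$. So any two vertices
induce the same cyclic order on their common neighbors.

We may assume that $e<\min(\alpha,\beta)$. Then some vertex of each sign is
adjacent to all vertices of the other sign. The cyclic orders at these two
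vertices label the positive vertices by $\Z/\alpha$ and the negative ones by
$\Z/\beta$, and all the other cyclic orders are restrictions of these. Thus
$\Theta$ is a ribbon subgraph of the complete bipartite graph
$\Theta_{\alpha,\beta}$ with these cyclic orders. (This is the graph used by
Baader \cite{Ba} to describe fiber surfaces of torus links.) The boundary
components of $\Theta_{\alpha,\beta}$ correspond to the orbits of
$(i,j)\mapsto(i+1,j+1)$, so there are $\gcd(\alpha,\beta)$ of them. Deleting
an edge changes their number by one, and $\Theta$ has only one. This proves
(\ref{gcd}).

Conversely, let $g,\alpha,\beta$ satisfy (\ref{gcd}). Choose
$p\geq\max(\alpha,\beta)$, and a Legendrian $T_{p,-q}$ with $tb=-pq$ and
$r=p-q$ \cite{EH}. For this knot $e=0$, so by the above its graph is
$\Theta_{p,q}$. This graph contains $\Theta_{\alpha,\beta}$, whose genus is at
least $g$ by (\ref{gcd}).

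If a connected ribbon graph has several boundary components, deleting an edge
which lies between two of them merges them and preserves the genus. If it has
one boundary component and positive genus, deleting a non-separating edge
lowers the genus by one. Both moves preserve connectedness. So
$\Theta_{\alpha,\beta}$ has a connected spanning subgraph whose thickening
$F'$ has genus $g$ and one boundary component. By (\ref{sub}),
$\tau(\partial F')=-g$, and so $g(\partial F')=g$. The curve $\partial F'$ is
non-isolating. After Legendrian realization, $F'$ is a convex surface divided
into $\alpha$ positive and $\beta$ negative disks. Therefore $\partial F'$ has
$tb=1-2g-\alpha-\beta$ and $r=\alpha-\beta$.
\end{proof}

\noindent{\bf Example 1.} The hypotheses of Corollary \ref{neg} and Theorem
\ref{genus} cannot be weakened to $\tau(K)<0$. The $(2,-5)$-cable of the
right-handed trefoil has $\tau=-1$ by Hom's formula \cite{Hom}. It is the
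closure of a $4$-braid of writhe $1$, so it has a Legendrian representative
with $tb+|r|=-3=2\tau-1$.

\section{An Application: negative torus knots up to concordance}

We now estimate $H$ for negative torus knots, using their lens space
surgeries.

\begin{proof}[Proof of Corollary \ref{torus}]
Stabilize $K$, keeping $tb+|r|$ constant, until $tb(K)=-pq$. Choose $a$ so
that $n=apq+1$ is prime. By \cite{Mo}, $Y=S^3_{-n/a}(T_{p,-q})$ is a lens
space, so $\wt Y=S^3$. Then $\SWF(-\wt Y)$ is a representation sphere of
formal dimension $0$, and by (\ref{sphere}) $h$ is $0$ or $-\infty$.

The number $\sigma_n(T_{p,q})$ is the signature of the Milnor fiber of
$x^p+y^q+z^n$. It equals eight times the Casson invariant of
$\Sigma(p,q,n)=S^3_{-1/a}(T_{p,q})$ \cite{FS}. Since
$\frac12\Delta''_{T_{p,q}}(1)=(p^2-1)(q^2-1)/24$, Casson's surgery formula
gives $\sigma_n(T_{p,-q})=a(p^2-1)(q^2-1)/3$. By Theorem \ref{main} and
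Proposition \ref{conc},
$$
(pq-1)^2-r(K)^2\geq H_{pq,a}(T_{p,-q},r(K))\geq(p^2-1)(q^2-1).
$$
This says that $r(K)^2\leq(q-p)^2$, as required.
\end{proof}

The concordance self-linking number $sl_c(K)$ is the largest self-linking
number of a transverse knot concordant to $K$ (see \cite{Co}). Equivalently,
it is the largest value of $tb+|r|$ on the concordance class. Corollary
\ref{neg} bounds it from above for $T_{p,-q}$, and the standard $p$-braid
bounds it from below. We obtain

\begin{theorem}
For every odd $q\geq3$, we have $sl_c(T_{2,-q})=-q-2$. In general,
$$
-pq+q-p\leq sl_c(T_{p,-q})\leq-pq+p+q-4 .
$$
\end{theorem}

\noindent{\bf Example 2.} Every Legendrian knot concordant to the left-handed
trefoil has $tb+|r|\leq-5$, and this value is attained. The bound (\ref{tau}),
like every slice-torus bound, gives only $-3$.

\end{document}
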